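\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}

\title[First homology groups of Peano continua]{Which abelian groups are first homology groups of Peano continua?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conner and Corson proved that the first singular homology group of a Peano continuum is finitely generated or has the cardinality of the continuum. We strengthen this dichotomy to a structure theorem and prove a converse. Among abelian groups with no Pr\"ufer subgroup, we determine exactly which are first homology groups of Peano continua. For arbitrary Peano continua we determine exactly which groups occur as the torsion subgroup of $H_1$, and which occur as $H_1$ modulo torsion. In particular, the torsion subgroup can be any countable torsion group, and it can have cardinality exactly $\aleph_1$.
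\end{abstract}

\maketitle

\section{Introduction}

A \emph{Peano continuum} is a nonempty compact, connected, locally connected metrizable space. Homology is singular homology with integer coefficients, and $\cc=2^{\aleph_0}$. We work in ZFC.

\subsection*{Known results}
Following the work of Shelah \cite{Sh} and Pawlikowski \cite{Pa} on fundamental groups, Conner and Corson \cite{CC} proved that $H_1$ of a compact locally connected metric space is finitely generated or of cardinality $\cc$. The strongest refinements we know of, for a Peano continuum $X$, are these.
\begin{itemize}
\item Eda \cite{Ed}: if $X$ is one-dimensional, then $H_1(X)$ is free of finite rank or isomorphic to $H_1$ of the Hawaiian earring.
\item Corson \cite{Co1,Co2}: the dichotomy holds for quotients of $\pi_1(X)$ by analytic normal subgroups. In particular $H_1(X)$ modulo torsion is free of finite rank or of cardinality $\cc$. In the first case the torsion subgroup has bounded exponent.
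\item Conner, Herfort, Kent and Pave\v si\'c \cite{CHKP}: the kernel $K$ of the map from $H_1(X)$ onto the \v Cech homology group $\check H_1(X)$ is cotorsion. If $\check H_1(X)$ is torsion-free, then $H_1(X)\cong\check H_1(X)\oplus K$.
\end{itemize}
Outside dimension one, these results give necessary conditions but do not say which groups occur.

\subsection*{New results}
For an abelian group $G$, let $tG$ be its torsion subgroup, $dG$ its largest divisible subgroup, and $G[m]$ the kernel of multiplication by $m$. The group is \emph{reduced} if $dG=0$, and \emph{bounded} if $mG=0$ for some $m\ge1$. We write $G^r$ for a direct product and $G^{(\kappa)}$ for a direct sum. The $p$-adic integers are $\Z_p$, the Pr\"ufer group is $\Z(p^\infty)$, and $\R\cong\Q^{(\cc)}$ is regarded as an abstract group.

A torsion abelian group $T$ decomposes, uniquely up to isomorphism, as
\[
T\cong\bigoplus_p\bigl(\Z(p^\infty)^{(\delta_p)}\oplus R_p\bigr),\qquad R_p\text{ a reduced $p$-group}.
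\]
We keep the notation $\delta_p,R_p$ throughout, and put $T^\bullet=dT\oplus\Ext(\Q/\Z,T)$. Given $r\le\omega$, a number $r_p\le\omega$ for each prime $p$, and $\eps\in\{0,1\}$, define
\[
G(r,(r_p),\eps,T)=\Z^r\times\prod_p\Z_p^{\,r_p}\times\R^{\eps}\times T^\bullet .
\]
Its torsion subgroup is $T$.

Call an abelian group $T$ \emph{analytic} if there are a Polish space $S$ and a surjection $u:S\to T$ such that $\{(a,b,c):u(a)+u(b)=u(c)\}$ is an analytic subset of $S^3$. All countable abelian groups and all Polish abelian groups are analytic. Call the data $(r,(r_p),\eps,T)$ \emph{admissible} if:
\begin{enumerate}
\item[(a)] $T$ is analytic;
\item[(b)] whenever $r_p<\omega$, the group $R_p$ is bounded, and each $p^kR_p$ ($k\ge0$) is finite or of cardinality $\cc$;
\item[(c)] if $dT\ne0$, then $\eps=1$.
\end{enumerate}

\begin{mainthm}\label{A}
If $X$ is a compact locally connected metric space, then $H_1(X)\cong G(r,(r_p),\eps,T)$ for admissible data. The data are unique, with $T$ taken up to isomorphism.
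\end{mainthm}

\begin{mainthm}\label{B}
Let $(r,(r_p),\eps,T)$ be admissible. Then $G(r,(r_p),\eps,T)$ is the first homology group of a Peano continuum in each of the following cases:
\begin{enumerate}
\item[(i)] every $\delta_p$ is finite or equal to $\cc$;
\item[(ii)] $r=\omega$, every $r_p=\omega$, and $\eps=1$.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{C}
Let $X$ range over all Peano continua. Up to isomorphism:
\begin{enumerate}
\item The groups $H_1(X)$ with no Pr\"ufer subgroup are exactly the groups $G(r,(r_p),\eps,T)$ with admissible data and $T$ reduced.
\item The groups $H_1(X)/tH_1(X)$ are exactly the groups
\[
\Z^r\times\prod_p\Z_p^{\,r_p}\times\R^\eps\qquad(r,r_p\le\omega,\ \eps\in\{0,1\}).
\]
These are also exactly the torsion-free groups $H_1(X)$.
\item The groups $tH_1(X)$ are exactly the analytic torsion groups. Their infinite cardinalities are exactly $\aleph_0$, $\aleph_1$ and $\cc$.
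\end{enumerate}
\end{maincor}

Theorem \ref{A} contains the theorem of \cite{CC}. Indeed, if $|H_1(X)|<\cc$, then $r$ is finite, all $r_p=0$, and $\eps=0$. By (b) and (c), all $R_p$ are finite and $dT=0$. So $T^\bullet=\prod_pR_p$, and this product is finite because its cardinality is less than $\cc$.

Theorem \ref{A} also excludes many groups of cardinality $\cc$, for instance
\[
\Z^\omega\oplus\Q,\qquad \Z_p^\omega\oplus\Z(p^\infty),\qquad \Z^\omega\oplus(\Z/2)^{(\aleph_0)}.
\]
On the other hand, $(\Z/4)^\omega\oplus(\Z/2)^{(\aleph_0)}$ occurs by Theorem \ref{B}.

The splitting of $H_1(X)$ into $\Z^r$ and a cotorsion group is a short step from \cite{CHKP}. What is new is the list of restrictions on that cotorsion group, the converse in Theorem \ref{B}, and the three exact descriptions in Corollary \ref{C}. We also prove that the class of first homology groups of Peano continua is closed under countable products, although $H_1$ does not commute with such products.

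One case of the converse remains open. We do not know whether admissible data are always realized when some $\delta_p$ is infinite and less than $\cc$; see Remark \ref{open}. Corollary \ref{C} does not depend on this case.

\section{Cotorsion groups}

An abelian group $C$ is \emph{cotorsion} if $\Ext(\Q,C)=0$. We use the following standard facts \cite[\S\S23, 40, 54, 55]{Fu}. The decomposition (F3) is due to Harrison.

\begin{enumerate}
\item[(F1)] If $C$ is cotorsion, then $\Hom(C,\Z)=0$, and $\Ext(J,C)=0$ for all torsion-free $J$. Divisible groups, the groups $\Z_p$, $\Ext$ groups, and products of cotorsion groups are cotorsion.
\item[(F2)] For a torsion group $T$, the group $\Ext(\Q/\Z,T)$ is reduced, $tT^\bullet=T$, and $T^\bullet/T$ is a $\Q$-vector space. Consequently $T^\bullet/p^kT^\bullet\cong R_p/p^kR_p$.
\item[(F3)] A cotorsion group $C$ with torsion subgroup $T$ is isomorphic to
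\[
\prod_p F_p\times\Q^{(\mu)}\times T^\bullet,
\]
where $F_p$ is the $p$-adic completion of $\Z^{(\lambda_p)}$. Here $\lambda_p=\dim_{\Z/p}C/(T+pC)$, and $\mu$ is the torsion-free rank of $dC$. If $\lambda_p$ is finite then $F_p\cong\Z_p^{\lambda_p}$, and if $\lambda_p=\cc$ then $F_p\cong\Z_p^\omega$.
\end{enumerate}

Put $L_p(G)=\Ext(\Z(p^\infty),G)$. The presentation $\Z(p^\infty)=\langle v_n\mid pv_0,\ pv_{n+1}-v_n\rangle$ gives
\begin{equation}\label{Lp}
L_p(G)\cong G^\omega/(p-\sigma)G^\omega,\qquad \sigma(g_0,g_1,\dots)=(0,g_0,g_1,\dots).
\end{equation}
Thus $L_p$ commutes with products and vanishes on $p$-divisible groups. By the long exact sequence for $\Ext$, it turns an inclusion with uniquely $p$-divisible cokernel into an isomorphism. Hence $L_p(\Z_p)\cong L_p(\Z)\cong\Z_p$, and
\begin{equation}\label{hull}
L_p(T^\bullet)\cong L_p(T)\cong L_p(R_p),\qquad T^\bullet\cong dT\times\prod_pL_p(R_p).
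\end{equation}
If $R_p$ is bounded, then it is a direct sum of cyclic groups and $L_p(R_p)\cong R_p$.

\section{Proof of Theorem \ref{A}}

A compact locally connected metric space has finitely many components. Their product is a Peano continuum with the same first homology. So let $X$ be a Peano continuum with a fixed metric, and put $A=H_1(X)$. Every element of $A$ is the class $[\ell]$ of a loop $\ell:[0,1]\to X$. The loops, with no condition on base points, form a Polish space $\mathcal LX$. In particular $|A|\le\cc$.

Let $A_n$ be the subgroup generated by the classes of loops of diameter less than $2^{-n}$. Then $A/A_n$ is finitely generated. To see this, cover $X$ by finitely many path-connected open sets of diameter less than $2^{-n-1}$. Choose a point in each, and for each intersecting pair $U,V$ join the chosen points by a path in $U\cup V$. Subdividing a loop shows that it is congruent modulo $A_n$ to a cycle in this finite graph.

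Define subgroups $P_n\ge A_n$, integers $e_n$, and a subgroup $C$ by
\[
P_n/A_n=t(A/A_n),\qquad e_n=|P_n/A_n|,\qquad C=\bigcap_nP_n .
\]
Then $C\cap A_n$ has finite index in $C$, and $e_nC\subseteq A_n$.

Call a subgroup $N\le A$ \emph{definable} if $\{\ell:[\ell]\in N\}$ is analytic in $\mathcal LX$. For fixed integers $n_1,\dots,n_k$, the relation $\sum n_i[\ell_i]=0$ is analytic. Indeed, it says that the loops, with the indicated multiplicities and orientations, extend over one of countably many compact oriented surfaces $F$, and each space $C(F,X)$ is Polish. It follows that the classes of an analytic set of loops generate a definable subgroup. It also follows that definable subgroups are closed under sums, images and preimages under multiplication by an integer, countable intersections, and countable increasing unions. In particular $0$, $tA$, $A_n$, $P_n$ and $C$ are definable.

The next lemma is a version with parameters of the nested loop construction in \cite{CHKP}; see also \cite{EF}.

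\begin{lem}\label{sum}
Let $a_n\in A_n$ and let $m_n\ge1$ be integers $(n\in\omega)$. There are elements $x_n(\alpha)\in A$, for $\alpha\in2^\omega$, such that:
\begin{enumerate}
\item $x_n(\alpha)=\alpha_na_n+m_nx_{n+1}(\alpha)$, and $x_n(\alpha)$ depends only on $\alpha_n,\alpha_{n+1},\dots$;
\item for each $k$, we have $x_n(\alpha)\in A_k$ for all large $n$;
\item $x_0(\alpha)$ is the class of a loop that depends continuously on $\alpha$;
\item if all $a_n$ lie in $C$, then so do all $x_n(\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Hahn--Mazurkiewicz theorem there is a continuous surjection $\gamma:[0,1]\to X$. For a closed dyadic interval $I$ of level $n$, that is, of length $2^{-n}$, let $U_I$ be the $2^{-n}$-neighbourhood of $\gamma(I)$. Then $J\subseteq I$ implies $U_J\subseteq U_I$. The largest diameter $\eta_n$ of a set $U_I$ of level $n$ tends to $0$.

A loop of diameter less than $2^{-n}$ based in $\gamma(I)$ can be conjugated along $\gamma$ to a loop in $U_I$ based at $\gamma(\min I)$. So we can write $a_n=\sum_I[\ell_I]$, summed over the intervals of level $n$, where $\ell_I$ is a loop in $U_I$ based at $\gamma(\min I)$. Let $\ell_I^1=\ell_I$, and let $\ell_I^0$ be the constant loop.

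We construct loops $w_I$ based at $\gamma(\min I)$ such that
\begin{equation}\label{rec}
w_I=\ell_I^{\alpha_n}*\bigl(w_{I'}*\gamma|_{I'}*w_{I''}*\overline{\gamma|_{I'}}\bigr)^{m_n}.
\end{equation}
Here $n$ is the level of $I$, the intervals $I',I''$ are its left and right halves, a bar reverses a path, and all $1+4m_n$ factors take equal time.

For $M\in\omega$, let $w_I^M$ be constant for $I$ of level $M$, and define $w^M_I$ at smaller levels by \eqref{rec}. By induction $w_I^M$ lies in $U_I$. If $M'>M$, then $w_I^M$ and $w_I^{M'}$ differ only on time intervals assigned to intervals $J$ of level $M$, and there both lie in $U_J$. So their distance is at most $\eta_M$. The loops therefore converge, uniformly in $\alpha$, to loops $w_I$ in $\overline{U_I}$ satisfying \eqref{rec}.

Put $x_n(\alpha)=\sum_I[w_I]$, summed over level $n$. Then (1) follows from the construction, and (2) holds because $\eta_n\to0$. Each $w^M_{[0,1]}$ depends on finitely many coordinates of $\alpha$, which gives (3). For (4), iterating (1) and using (2) gives $x_n(\alpha)\in C+A_k\subseteq P_k$ for every $k$.
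\end{proof}

The next argument is Pawlikowski's \cite{Pa,CC}. Corson \cite{Co1} also applied it to increasing unions.

\begin{lem}\label{cat}
In Lemma \ref{sum}, put $b_n=m_0\cdots m_{n-1}a_n$. Let $N_0\le N_1\le\cdots$ be definable subgroups with $b_n\notin N_n$ for all $n$. Then the elements $x_0(\alpha)$ represent $\cc$ distinct cosets of $\bigcup_kN_k$.
\end{lem}

\begin{proof}
Let $E_k$ be the analytic equivalence relation $x_0(\alpha)-x_0(\beta)\in N_k$ on $2^\omega$. The relation and its classes have the Baire property. A nonmeagre class would be comeagre in a cylinder fixing the coordinates below some $n\ge k$. Changing coordinate $n$ is a homeomorphism of this cylinder, so the class would contain two points differing only at $n$. By Lemma \ref{sum}(1) this gives $b_n\in N_k\le N_n$, a contradiction.

So all classes are meagre, and $E_k$ is meagre by the Kuratowski--Ulam theorem \cite[8.41]{Ke}. Mycielski's theorem \cite[19.1]{Ke} says that a meagre relation on $2^\omega$ has a nonempty perfect set of pairwise unrelated points. Apply it to $\bigcup_kE_k$.
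\end{proof}

\begin{lem}\label{split}
The group $C$ is cotorsion, and $A\cong\Z^r\times C$ for some $r\le\omega$.
\end{lem}

\begin{proof}
Put $m_n=(n+1)e_n$. Since $\Q\cong\langle v_n\mid v_n-m_nv_{n+1}\rangle$, the group $C$ is cotorsion provided every system $z_n=c_n+m_nz_{n+1}$ with $c_n\in C$ has a solution in $C$. Apply Lemma \ref{sum} with $a_n=m_nc_{n+1}\in C\cap A_n$ and $\alpha=(1,1,\dots)$. Then $z_n=c_n+x_n(\alpha)$ is a solution.

The groups $A/P_n$ are free of finite rank, so the surjections between them split. Hence $\varprojlim A/P_n\cong\Z^r$ for some $r\le\omega$. The map $A\to\varprojlim A/P_n$ has kernel $C$. By (F1) it remains to show that it is onto.

The groups $P_n/A_n$ are finite, so by K\"onig's lemma any element of $\varprojlim A/P_n$ lifts to some $(y_n+A_n)_n\in\varprojlim A/A_n$. Apply Lemma \ref{sum} with $a_n=y_{n+1}-y_n$, all $m_n=1$, and $\alpha=(1,1,\dots)$. Then $y=y_n+x_n(\alpha)$ is independent of $n$. By part (2) of that lemma, $y\equiv y_k$ modulo $A_k$ for every $k$.
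\end{proof}

\begin{lem}\label{chain}
Let $N_0\le N_1\le\cdots$ be definable subgroups of $C$. Either some $N_k$ has finite index in $C$, or $|C/\bigcup_kN_k|=\cc$.
\end{lem}

\begin{proof}
If no $N_n$ has finite index, choose $a_n\in(C\cap A_n)\setminus N_n$. Apply Lemmas \ref{sum}(4) and \ref{cat} with all $m_n=1$.
\end{proof}

\begin{lem}\label{div}
If $N\le C$ is definable, then $d(C/N)$ is zero or has torsion-free rank $\cc$.
\end{lem}

\begin{proof}
Suppose $D/N=d(C/N)$ is nonzero. By divisibility there are $a_n\in e_nD\subseteq C\cap A_n$ with $(n!)^2a_n\notin N$. Apply Lemma \ref{sum} with $m_n=n+1$. The elements $x_n(\alpha)$ lie in $C$, and $x_n(\alpha)\equiv(n+1)x_{n+1}(\alpha)$ modulo $D$. So $1/n!\mapsto x_n(\alpha)+D$ defines a homomorphism $\Q\to C/D$. Since $C/D$ is reduced, this homomorphism is zero, and $x_0(\alpha)\in D$.

Put $N_k=\{x\in C:k!\,x\in N\}$. Then $b_n=n!\,a_n\notin N_n$. By Lemma \ref{cat}, the quotient of $D/N$ by its torsion subgroup has cardinality $\cc$, and hence rank $\cc$.
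\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $A\cong\Z^r\times C$, put $T=tA=tC$, and decompose $C$ as in (F3). Lemma \ref{div} with $N=0$ shows that $dC=0$ or $\mu=\cc$. This gives the factor $\R^\eps$ and condition (c).

Fix $p$ and apply Lemma \ref{chain} to $N_k=C[p^k]+pC$. The union of these groups is $T+pC$, so $\lambda_p$ is finite or $\cc$. Hence $F_p\cong\Z_p^{r_p}$ with $r_p\le\omega$.

Suppose $r_p$ is finite. Then Lemma \ref{chain} shows that $C/N_k$ is finite for some $k$. Applied to constant sequences, it shows that every $C/N_k$ is finite or of cardinality $\cc$. By (F2) and (F3),
\[
C/N_k\cong p^kC/p^{k+1}C\cong(\Z/p)^{r_p}\oplus p^kR_p/p^{k+1}R_p .
\]
A reduced $p$-group $R$ with $R/pR$ finite is itself finite. Indeed, write $R=\Phi+pR$ with $\Phi$ finite and $p^m\Phi=0$. Then $p^mR=p^{m+1}R$, so $p^mR=0$ and $R=\Phi+p^mR=\Phi$. Thus some $p^kR_p$ is finite, and each of the finitely many preceding quotients $p^jR_p/p^{j+1}R_p$ is finite or of cardinality $\cc$. This proves (b).

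The set of loops with class in $T$ is nonempty and analytic, so it is a continuous image of a Polish space $S$. The resulting surjection $S\to T$ witnesses (a).

Finally we prove uniqueness. By (F1), the product of the last three factors of $G(r,(r_p),\eps,T)$ is the intersection of the kernels of all homomorphisms to $\Z$. The quotient by this subgroup determines $r$. The subgroup itself determines the other data by (F3).
\end{proof}

\section{Operations on first homology groups}

Call an abelian group \emph{realizable} if it is isomorphic to $H_1$ of a Peano continuum. Finitely generated abelian groups are realizable by finite complexes. In this section spaces and maps are based. Recall that a countable product of Peano continua is a Peano continuum, and that $\pi_1$ commutes with products.

\begin{lem}\label{glue}
Let $g,h:W\to Y$ be maps of Peano continua.
\begin{enumerate}
\item For $\lambda\in\pi_1(Y)$ there is a Peano continuum $Y'\supseteq Y$ such that $\pi_1(Y)\to\pi_1(Y')$ is the quotient map imposing the relations $\lambda g_*(x)\lambda^{-1}=h_*(x)$, $x\in\pi_1(W)$.
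\item For $m\ge1$, the cokernel of $mg_*-h_*:H_1(W)\to H_1(Y)$ is realizable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Attach $W\times[0,1]$ to $Y$ by $g$ at one end and $h$ at the other. The result is compact, connected and metrizable. It is locally connected because it is a quotient of a locally connected space. Cover it by two open sets: $W\times(0,1)$, and the complement of $W\times\{1/2\}$, which deformation retracts to $Y$. The groupoid form of van Kampen's theorem gives the fundamental group
\[
\langle\pi_1(Y),s\mid sg_*(x)s^{-1}=h_*(x),\ x\in\pi_1(W)\rangle .
\]
Now attach a disc along a loop representing $s\lambda^{-1}$.

(2) Let $i_1,\dots,i_m:Y\to Y^m$ be the coordinate inclusions, and let $\Delta$ be the diagonal. We have $H_1(Y^m)=H_1(Y)^m$, and $\Delta_*=\sum_k(i_k)_*$ on $H_1$. Starting from $Y^m$, apply (1) with $\lambda=1$ to the pairs $(i_1,i_k)$ for $2\le k\le m$, and then to $(\Delta g,i_1h)$. Abelianizing gives the claim.
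\end{proof}

The natural surjection $H_1(\prod X_n)\to\prod H_1(X_n)$ need not be injective, because commutator lengths in the groups $\pi_1(X_n)$ may be unbounded. We remove its kernel by passing to wreath products. The presentation of the wreath product below follows Cornulier \cite{Cn}. The bound on commutator length is a form of the displacement argument in \cite{BIP}.

\begin{lem}\label{prod}
Let $X_n$ $(n\in\omega)$ be Peano continua. There are a Peano continuum $Y$, a map $j:\prod X_n\to Y$, and an isomorphism $H_1(Y)\cong\prod H_1(X_n)$ under which $j_*$ is the natural surjection.
\end{lem}

\begin{proof}
Let $\Gamma$ be Thompson's group of dyadic piecewise linear homeomorphisms of the circle, and let $\Omega$ be the set of dyadic points of the circle. We use three facts from \cite{CFP}. The group $\Gamma$ is finitely presented. The stabilizer of $0\in\Omega$ is finitely generated. For every $k$, the action on cyclically ordered $k$-tuples of distinct points of $\Omega$ is transitive; in particular it is $2$-transitive on $\Omega$. Fix $\tau\in\Gamma$ with $\tau0\ne0$. Fix a finite connected complex $K$ with $\pi_1(K)=\Gamma$, based at the free end of an edge.

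\emph{Step 1: realizing a wreath product.} Put $G=\pi_1(X_n)$. The Peano continuum $(X_n\times X_n)\vee K$ has fundamental group $(G\times G)*\Gamma$. By finitely many applications of Lemma \ref{glue}(1), impose the relations
\[
s(g,1)s^{-1}=(g,1),\qquad \tau(g,1)\tau^{-1}=(1,g)\qquad(g\in G),
\]
where $s$ runs through a finite generating set of the stabilizer of $0$. Call the resulting continuum $Y_n$.

In $\pi_1(Y_n)$, the element $\theta(g,1)\theta^{-1}$, for $\theta\in\Gamma$, depends only on $g$ and $\theta0$. So there is a homomorphic image of $G$ at each point of $\Omega$, and $\Gamma$ permutes these images. The images at $0$ and $\tau0$ commute. By $2$-transitivity, the images at any two distinct points commute. This defines a homomorphism
\[
G^{(\Omega)}\rtimes\Gamma\longrightarrow\pi_1(Y_n),
\]
where $G^{(\Omega)}$ is the group of finitely supported functions $\Omega\to G$. It is an isomorphism: its inverse sends the two factors of $G\times G$ to the coordinates $0$ and $\tau0$, which respects the imposed relations.

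\emph{Step 2: commutator length.} Suppose the coordinates of $b\in G^{(\Omega)}$ sum to zero in the abelianization of $G$. We claim that $b$ is a product of two commutators in $G^{(\Omega)}\rtimes\Gamma$.

Let $b$ be supported on cyclically ordered points $\xi_1,\dots,\xi_k$, with coordinates $b_1,\dots,b_k$. Choose commutators $c_1,\dots,c_l$ in $G$ with $b_1\cdots b_kc_1\cdots c_l=1$. Extend the list to a cyclically ordered list $\xi_1,\dots,\xi_{k+l}$. Let $c$ have coordinate $c_i$ at $\xi_{k+i}$ and be trivial elsewhere. Then $c$ is a single commutator in $G^{(\Omega)}$.

Put $b'=bc$, with coordinate $b'_i$ at $\xi_i$. Let $v$ have coordinate $b'_1\cdots b'_i$ at $\xi_i$ and be trivial elsewhere. Its coordinate at $\xi_{k+l}$ is $1$. Choose $\theta\in\Gamma$ with $\theta\xi_i=\xi_{i+1}$, indices taken modulo $k+l$. Then $b'=\theta v^{-1}\theta^{-1}v$. So $b=b'c^{-1}$ is a product of two commutators.

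\emph{Step 3: the product.} Put $G_n=\pi_1(X_n)$ and
\[
\Pi=\pi_1\Bigl(\prod_nY_n\Bigr)=\prod_n\bigl(G_n^{(\Omega)}\rtimes\Gamma\bigr).
\]
Apply Lemma \ref{glue}(1) to the inclusion $K^\omega\to\prod Y_n$ and the constant map. This gives a Peano continuum $Y$ such that $H_1(Y)$ is the abelianization of $\Pi$ modulo the image of $\Gamma^\omega$.

Summing the $\Omega$-coordinates in each factor gives a surjection $\Pi\to\prod H_1(X_n)$ that kills $\Gamma^\omega$. By Step 2, applied in every factor, each element of its kernel is a product of two commutators of $\Pi$ and an element of $\Gamma^\omega$. So it induces an isomorphism $H_1(Y)\cong\prod H_1(X_n)$. Let $j$ be the product of the inclusions of $X_n$ as the first factor of $X_n\times X_n\subseteq Y_n$.
\end{proof}

\begin{prop}\label{closure}
Countable products of realizable groups are realizable. If $H$ is realizable, so are $H/mH$ for $m\ge1$ and $L_p(H)$ for every prime $p$. The groups $\Z_p$, $\R$ and $\R\oplus\Z(p^\infty)$ are realizable.
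\end{prop}

\begin{proof}
Products are covered by Lemma \ref{prod}. For $H/mH$, apply Lemma \ref{glue}(2) to the identity and a constant map.

Let $H=H_1(X)$, and take $j:X^\omega\to Y$ from Lemma \ref{prod}. Let $s:X^\omega\to X^\omega$ shift the coordinates to the right and insert the base point. The image of $pj_*-(js)_*$ in $H_1(Y)=H^\omega$ is $(p-\sigma)H^\omega$. By \eqref{Lp} and Lemma \ref{glue}(2), $L_p(H)$ is realizable. In particular $\Z_p=L_p(\Z)$ is realizable.

Let $Q$ be a nonempty set of primes, and let $M=\prod_{q\in Q}\Z_q$, with $\Z$ embedded diagonally. Attaching a disc to a continuum realizing $M$ realizes $M/\Z$. The map $\Z/p\to M/pM$ is bijective for $p\in Q$, and its target is zero for $p\notin Q$. By the snake lemma, $M/\Z$ is divisible, and $(M/\Z)[p]$ is $0$ for $p\in Q$ and $\Z/p$ otherwise. Since $|M/\Z|=\cc$, we get $M/\Z\cong\R\oplus\bigoplus_{p\notin Q}\Z(p^\infty)$. Take $Q$ to be all primes, or all primes but one.
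\end{proof}

\section{Prescribing the torsion subgroup}

We first realize an analytic group, up to a free summand, in a compact space that need not be locally connected. We then make the space locally connected without changing the torsion of $H_1$.

Call a space \emph{$1$-LC} if every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that all loops in $V$ are null-homotopic in $U$. Local connectedness is not required. In a compact metric $1$-LC space, for each $\eta>0$ all sufficiently small loops bound singular discs of diameter less than $\eta$.

The idea of coding an analytic set by paths through sine curves comes from Becker \cite{Be}. Wu \cite{Wu} used it to construct fundamental groups of compact spaces.

\begin{prop}\label{compact}
For every analytic abelian group $T$ there is a nonempty compact metrizable $1$-LC space $Z$ such that $H_1(Z)$ is the direct sum of $T$ and a free abelian group.
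\end{prop}

\begin{proof}
Let $u:S\to T$ witness that $T$ is analytic. After composing with a Borel surjection $2^\omega\to S$, we may assume $S=2^\omega$. Put $\Sigma=\{(a,b,c):u(a)+u(b)=u(c)\}$. Then
\begin{equation}\label{pres}
T\cong\Z^{(S)}/\langle a+b-c:(a,b,c)\in\Sigma\rangle .
\end{equation}
Indeed, the relations kill each generator $z$ with $u(z)=0$, hence identify generators with the same image, and then impose the addition table of $T$.

Let $\N=\{1,2,\dots\}$, with one-point compactification $\overline\N=\N\cup\{\infty\}$. The analytic set $\Sigma$ is the projection of a closed set $P_0\subseteq S^3\times\N^\omega$. Let $P$ be the closure of $P_0$ in $S^3\times\overline\N{}^\omega$. It is compact and totally disconnected. A point $\rho=(a,b,c,\nu)$ of $P$ lies in $P_0$ exactly when all $\nu_k$ are finite.

For $n\in\N$, let $V_n\subseteq\R^2$ be the graph of the function equal to $0$ on $[0,1/n]$ and to $\sin(\pi/x)$ on $[1/n,1]$. Let $V_\infty$ be the closure of the graph of $\sin(\pi/x)$ on $(0,1]$. The set $\{(n,z):n\in\overline\N,\ z\in V_n\}$ is compact. For $\rho=(a,b,c,\nu)\in P$ put
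\[
W_\rho=\{(0,0)\}\cup\bigcup_{k\ge0}2^{-k-1}\bigl((1,0)+V_{\nu_k}\bigr),\qquad W=\{(\rho,z):\rho\in P,\ z\in W_\rho\}.
\]
The pieces shrink uniformly to the origin, so $W$ is compact. Every path in $W$ lies in a single fibre $W_\rho$.

If $\rho\in P_0$, then $W_\rho$ is an arc from $(0,0)$ to $(1,0)$. If some $\nu_k=\infty$, no path in $W_\rho$ joins these points, since it would be discontinuous at the last time its first coordinate equals $2^{-k-1}$.

All but countably many vertical lines meet $W_\rho$ in at most one point, so $W_\rho$ contains no simple closed curve. The image of a loop in $W$ is therefore a Peano continuum with no simple closed curve. Such a continuum is a dendrite or a point, and is contractible. Thus every loop in $W$ contracts within its own image. It follows that $W\times S^1$ is $1$-LC, and that $H_1(W\times S^1)$ is free on the set of path components of $W$.

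Let $B=(S\times S^1)/(S\times\{1\})$, and let $\ell_a$ be the loop in $B$ given by $\{a\}\times S^1$. The vertex of $B$ has arbitrarily small contractible neighbourhoods, and elsewhere $B$ is locally a product of $S$ and an interval. So $B$ is $1$-LC. Also $H_1(B)\cong H_1(S\times S^1,S\times\{1\})=\Z^{(S)}$, with basis the loops $\ell_a$.

Put $E=P\times\{0,1\}\times S^1$, and let $Z$ be the double mapping cylinder of
\[
W\times S^1\longleftarrow E\longrightarrow B .
\]
The left map sends $(\rho,i,z)$ to $((\rho,(i,0)),z)$. For $\rho=(a,b,c,\nu)$, the right map is $\ell_a*\ell_b$ on the circle indexed by $(\rho,0)$, and $\ell_c$ on the circle indexed by $(\rho,1)$.

The space $Z$ is compact and metrizable. It is $1$-LC at points of $E\times(0,1)$, since $P$ is totally disconnected. Near a point of either end space, sliding along the cylinder moves small loops, by small homotopies, to small loops in that end space. So $Z$ is $1$-LC there too.

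Since $H_0(E)$ is free, the Mayer--Vietoris sequence shows that $H_1(Z)$ is the direct sum of a free group and the cokernel of $H_1(E)\to H_1(W\times S^1)\oplus H_1(B)$. Write $\langle\rho,i\rangle$ for the path component of $(\rho,(i,0))$ in $W$. The cokernel is obtained by imposing the relations
\[
\langle\rho,0\rangle=a+b,\qquad\langle\rho,1\rangle=c\qquad(\rho=(a,b,c,\nu)\in P).
\]
The components $\langle\rho,i\rangle$ are all distinct, except that $\langle\rho,0\rangle=\langle\rho,1\rangle$ when $\rho\in P_0$. Eliminating these generators leaves the presentation \eqref{pres}, together with a free generator for each remaining path component of $W$.
\end{proof}

Brazas and Mitra \cite{BM} enlarge a compact metric space to a Peano continuum by attaching a null sequence of arcs, and show that the inclusion is injective on fundamental groups. We use the same enlargement, but need control of homology, including the cokernel.

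\begin{prop}\label{peano}
Every nonempty compact metrizable $1$-LC space $Z$ lies in a Peano continuum $Y$ such that $H_1(Z)\to H_1(Y)$ is injective with torsion-free cokernel. In particular $tH_1(Y)\cong tH_1(Z)$.
\end{prop}

\begin{proof}
Attach $[0,1]$ to $Z$ by a continuous surjection from the middle-thirds Cantor set onto $Z$. The resulting compact metrizable space $Y$ is a continuous image of $[0,1]$, so it is a Peano continuum. Fix a metric on it. The set $Y\setminus Z$ is a disjoint union of open arcs $J_n$ whose diameters tend to $0$. Let $\chi_n:[0,1]\to\overline{J_n}$ be their characteristic maps. The quotient $Y/Z$ is the Hawaiian earring.

\emph{Step 1: a normal form.} Let $F$ be a circle or a compact oriented surface, and let $f:F\to Y$ satisfy $f(\partial F)\subseteq Z$. Say that $f$ is in \emph{normal form} if there are pairwise disjoint closed collars $M_j\times[0,1]$ in the interior of $F$, with each $M_j$ a point or a circle according to the dimension, such that:
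\begin{itemize}
\item $f(x,t)=\chi_{n(j)}(t)$ on the $j$th collar;
\item each $n$ equals $n(j)$ for only finitely many $j$;
\item $f$ maps the complement of $\bigcup_jM_j\times(0,1)$ into $Z$.
\end{itemize}

Every such $f$ is homotopic, relative to $\partial F$, to a map in normal form. Indeed, the function $\chi_n^{-1}f:f^{-1}(J_n)\to(0,1)$ is proper. After a compactly supported homotopy it is smooth over a neighbourhood of $1/2$ and has $1/2$ as a regular value. The preimage of a small closed interval about $1/2$ is then a finite union of collars, on which the function is the projection. Stretch this interval over $[0,1]$, collapsing the two complementary intervals to the endpoints. These homotopies take place in the disjoint sets $f^{-1}(J_n)$ and move values by at most $\diam J_n$. So they combine to a continuous homotopy.

\emph{Step 2: injectivity.} Suppose a class $\zeta\in H_1(Z)$ vanishes in $Y$. Then there are a compact oriented surface $F$ and a map $f:F\to Y$ in normal form such that $f|_{\partial F}$ represents $\zeta$.

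Suppose the core of some collar does not bound a disc in $F$. Remove the open collar, and cap the two new boundary circles by discs mapped constantly. This preserves the normal form and $f|_{\partial F}$. It also lowers the sum of the squares of the nonnegative integers $2-\chi(F')$, where $F'$ runs over the components of $F$ and $\chi(F')$ is the Euler characteristic. Indeed, a nonseparating cut lowers one of these integers by $2$, and a separating cut splits one into two positive summands. After finitely many cuts, every core bounds a disc. Discard the closed components of $F$.

The union of the $j$th collar and the disc bounded by its core is a closed disc $D_j$ in the interior of $F$. Its boundary is mapped to a single point $z_j\in Z$. The circles $\partial D_j$ are disjoint and $F$ has no closed component, so any two of the discs are nested or disjoint. Define a continuous map $f_k:F\to Y$ to equal $z_j$ on each maximal disc $D_j$ among those with $j\le k$, and to equal $f$ elsewhere.

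Let $O\subseteq F$ be connected. If $O$ lies in one of these maximal discs, then $f_k$ is constant on $O$. Otherwise $O$ meets the boundary of each maximal disc that it meets, and so $f_k(O)\subseteq f(O)$. Hence the maps $f_k$ are equicontinuous. By the Arzel\`a--Ascoli theorem, a subsequence converges to a continuous map $g$. For each $x$ we have $f_k(x)\in Z$ for all large $k$, so $g$ maps $F$ into $Z$. It agrees with $f$ on $\partial F$. Therefore $\zeta=0$.

\emph{Step 3: loops that die in $Y/Z$.} Let $q:Y\to Y/Z$ be the quotient map, and let $f:S^1\to Y$ be a loop with $qf$ null-homotopic. We show that $[f]$ lies in the image of $H_1(Z)$. We use noncrossing pairings, as in \cite{CaC}.

Put $f$ in normal form. Each collar carries a letter $\chi_n^{\pm1}$, according to the direction in which it runs through $J_n$. Retracting $Y/Z$ to its circles of index at most $m$ shows that the finite cyclic word formed by the letters with $n\le m$ is trivial in the free group. Free cancellation gives a noncrossing pairing of these letters, in which each is paired with an inverse letter. There are finitely many such pairings for each $m$, and they restrict to such pairings for smaller $m$. K\"onig's lemma gives a noncrossing pairing of all the collars.

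For each pair of collars and each $t\in[0,1]$, join their two points with parameter $t$ by a straight chord of the closed unit disc $\mathbb D$. Paired collars have opposite orientations, so these chords are disjoint and fill the band between the two collars. Let $\mathcal F$ be the closure, in the Hausdorff metric, of the family of all these chords and all single points of $S^1$. No two members of $\mathcal F$ cross, and $f$ has equal values at the two ends of each member, because both properties pass to limits. In particular, distinct members meet only on $S^1$. So $f$ extends to the compact set $\Lambda=\bigcup\mathcal F$ as a map that is constant on each member. The extension is continuous because $\mathcal F$ is compact.

Each $J_n$ belongs to finitely many collars. Hence the points of $\Lambda$ mapped outside $Z$ are exactly the points of the original chords with $0<t<1$. These form an open subset of $\mathbb D$. Consequently $f(\partial U)\subseteq Z$ for each component $U$ of $\mathbb D\setminus\Lambda$.

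Such a component $U$ consists of all points of the open disc that lie strictly on the same side of every chord in $\mathcal F$ as a given point $u\in U$. So $U$ is open and convex. If a chord has an interior point in $\overline U$, then the open triangle spanned by $u$ and that chord lies in $U$, because no other chord crosses it. The whole chord then lies in $\overline U$. It follows that
\[
f(\partial U)=f(\overline U\cap S^1).
\]

Fix $\eta>0$. Choose $\delta>0$ such that points of $S^1$ at Euclidean distance less than $\delta$ have images at distance less than $\eta/2$. If the connected set $f(\partial U)$ has diameter at least $\eta$, it contains three points at mutual distance at least $\eta/2$. Then $\overline U$ contains a triangle inscribed in $S^1$ with all sides at least $\delta$, and hence with area at least $\delta^3/4$. So only finitely many components $U$ satisfy $\diam f(\partial U)\ge\eta$.

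Since $Z$ is compact and $1$-LC, we can extend $f|_{\partial U}$ to a map $\overline U\to Z$ for all but finitely many $U$, in such a way that the diameters of the images tend to $0$. From each exceptional $U$ remove a small open round disc, and extend $f|_{\partial U}$ over the rest so that it is constant along rays from the centre of that disc.

The combined map is continuous. To check this, it suffices to consider points $x_i\to x\in\Lambda$ lying in distinct components $U_i$. Choose $y_i\in\partial U_i$ on the segment from $x_i$ to $x$. Then $f(y_i)\to f(x)$, and the distance from $f(x_i)$ to $f(y_i)$ tends to $0$.

We have extended $f$ over a disc with finitely many holes whose boundaries are mapped into $Z$. So $[f]$ lies in the image of $H_1(Z)$.

\emph{Step 4: the cokernel.} Any loop in $Z$, conjugated to the base point of $Y$, lies in the kernel of $q_*:\pi_1(Y)\to\pi_1(Y/Z)$. Together with Step 3, this shows that $\ker q_*$ and $H_1(Z)$ have the same image in $H_1(Y)$. The cokernel of $H_1(Z)\to H_1(Y)$ is therefore the abelianization of $q_*\pi_1(Y)$.

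Every finitely generated subgroup of the fundamental group of the Hawaiian earring is free \cite{CaC}. So this abelianization is a direct limit of free abelian groups, and is torsion-free.
\end{proof}

\section{Proofs of Theorem \ref{B} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{B}]
By (a) and Propositions \ref{compact} and \ref{peano}, there is a Peano continuum $Y$ with $tH_1(Y)\cong T$. By Proposition \ref{closure}, the group
\[
H=H_1(Y)\times\Z^\omega\times\prod_p\Z_p^\omega\times\R
\]
is realizable. Applying Theorem \ref{A} to $Y$ and absorbing factors gives
\begin{equation}\label{H}
H\cong\Z^\omega\times\prod_p\Z_p^\omega\times\R\times T^\bullet .
\end{equation}
This proves case (ii).

Now assume (i). By \eqref{hull},
\[
G(r,(r_p),\eps,T)\cong\Z^r\times D\times\prod_pC_p,\qquad D=\R^\eps\times dT,\quad C_p=\Z_p^{r_p}\times L_p(R_p).
\]
By Proposition \ref{closure}, it suffices to realize $D$ and each $C_p$.

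\emph{The group $C_p$ when $r_p=\omega$.} By \eqref{hull} and \eqref{H}, we have $L_p(H)\cong\Z_p^\omega\times L_p(R_p)=C_p$. This is realizable by Proposition \ref{closure}.

\emph{The group $C_p$ when $r_p<\omega$.} By (b), $R_p$ is bounded, so $C_p\cong\Z_p^{r_p}\times R_p$. It suffices to realize $R_p$, and we may assume that it is infinite. Let $k\ge1$ be least such that $p^kR_p$ is finite. Decompose $R_p$ into cyclic groups and write $R_p=\Phi\oplus R'$, where $\Phi$ collects the summands of order greater than $p^k$. Then $\Phi$ is finite and $p^kR'=0$. By (b), $|p^{k-1}R_p|=\cc$, so $R'$ has exactly $\cc$ cyclic summands of order $p^k$. By (F2), \eqref{H} and the isomorphism $(\Z/p^k)^\omega\cong(\Z/p^k)^{(\cc)}$,
\[
H/p^kH\cong(\Z/p^k)^{(\cc)}\oplus\Phi/p^k\Phi\oplus R'\cong R'.
\]
So $R'$ is realizable, and hence so is $R_p$.

\emph{The group $D$.} If $\eps=0$, then $D=0$ by (c). Otherwise let $s_p=\delta_p$ when $\delta_p$ is finite, and $s_p=\omega$ when $\delta_p=\cc$. The group
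\[
D'=\R\times\prod_p\bigl(\R\oplus\Z(p^\infty)\bigr)^{s_p}
\]
is realizable and divisible. It has torsion-free rank $\cc$, and $D'[p]$ has dimension $\delta_p$ for each $p$. These invariants determine a divisible group, so $D'\cong D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) A group has no Pr\"ufer subgroup exactly when all $\delta_p=0$. Apply Theorems \ref{A} and \ref{B}(i).

(2) In the notation of Section 3, (F2) gives
\[
C/T\cong\prod_p\Z_p^{r_p}\times V,\qquad H_1(X)/T\cong\Z^r\times C/T,
\]
where $V=\R^\eps\times T^\bullet/T$ is a $\Q$-vector space. Thus $V\cong d(C/T)$, which is $0$ or isomorphic to $\R$ by Lemma \ref{div}. Conversely, all data with $T=0$ are admissible, and Theorem \ref{B}(i) realizes them.

(3) The first assertion follows from Theorems \ref{A} and \ref{B}(ii). Burgess's theorem \cite{Bu} states that an analytic equivalence relation on a Polish space has at most $\aleph_1$ classes or exactly $\cc$ classes. Applied to the relation $u(a)=u(b)$, it shows that an infinite analytic group has cardinality $\aleph_0$, $\aleph_1$ or $\cc$.

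The groups $(\Z/2)^{(\aleph_0)}$ and $(\Z/2)^\omega$ are analytic. To obtain $\aleph_1$, call two binary relations on $\omega$ equivalent if they are isomorphic or if neither is a well-ordering. This is an analytic equivalence relation on $2^{\omega\times\omega}$ with exactly $\aleph_1$ classes. Let $T$ be the $\Z/2$-vector space with these classes as a basis. Let $S$ be the Polish space of finite sequences of binary relations, and let $u$ send a sequence to the sum of the classes of its terms. Then $u(a)+u(b)=u(c)$ holds exactly when the terms of the concatenation of $a$, $b$ and $c$ can be split into equivalent pairs. This is an analytic condition, so $T\cong(\Z/2)^{(\aleph_1)}$ is analytic.
\end{proof}

\begin{rem}\label{open}
Hypothesis (i) was used only to realize $D$. If $T$ is analytic, Burgess's theorem applied to $(dT)[p]$ shows that each $\delta_p$ is finite, $\aleph_0$, $\aleph_1$ or $\cc$. So all admissible data are realized if and only if the groups $\R\oplus\Z(p^\infty)^{(\kappa)}$ are realizable for all primes $p$ and for $\kappa=\aleph_0,\aleph_1$. We leave this question open.
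\end{rem}

\begin{thebibliography}{99}

\bibitem{Be} H. Becker, \emph{The number of path-components of a compact subset of $\R^n$}, in Logic Colloquium '95, Lecture Notes in Logic 11, Springer, 1998, 1--16.

\bibitem{BM} J. Brazas and A. Mitra, \emph{Higher homotopy wild sets}, arXiv:2505.23665.

\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008), 221--250.

\bibitem{Bu} J. P. Burgess, \emph{Equivalences generated by families of Borel sets}, Proc. Amer. Math. Soc. 69 (1978), 323--326.

\bibitem{CaC} J. W. Cannon and G. R. Conner, \emph{The combinatorial structure of the Hawaiian earring group}, Topology Appl. 106 (2000), 225--271.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996), 215--256.

\bibitem{CC} G. R. Conner and S. M. Corson, \emph{On the first homology of Peano continua}, Fund. Math. 232 (2016); arXiv:1509.07055.

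\bibitem{CHKP} G. R. Conner, W. Herfort, C. Kent and P. Pave\v si\'c, \emph{A canonical splitting of the first homology group of Peano continua}, arXiv:2608.16780.

\bibitem{Cn} Y. de Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata 122 (2006), 89--108.

\bibitem{Co1} S. M. Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem{Co2} S. M. Corson, \emph{On subgroups of first homology}, Fund. Math. 247 (2019), 217--228.

\bibitem{Ed} K. Eda, \emph{Singular homology groups of one-dimensional Peano continua}, Fund. Math. 232 (2016), 99--115.

\bibitem{EF} K. Eda and H. Fischer, \emph{Cotorsion-free groups from a topological viewpoint}, arXiv:1409.0567.

\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. I, Academic Press, 1970.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

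\bibitem{Pa} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem{Sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem{Wu} F. Wu, \emph{Fundamental groups and descriptive set theory}, arXiv:2512.02355.

\end{thebibliography}

\end{document}
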